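\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title[$A_n$-type singularities and ordinary partitions]
{Hilbert schemes of points on $A_n$-type singularities
and ordinary partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}

\newcommand{\Hilb}{\mathop{\rm Hilb}\nolimits}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}

\begin{document}

\begin{abstract}
We give a short proof of Toda's formula for the Euler characteristics
of Hilbert schemes of points on a surface with $A_n$-type
singularities. The key point is that the monomial ideals of finite
colength on $xy=z^{n+1}$ which contain $y^d$ correspond to ordinary
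partitions with $(n+1)d$ parts, none occurring more than $n+1$ times.
These are counted by Euler's series for partitions into distinct
parts, and the theta series and the eta function appear together as
$d\to\infty$. Flops, generalized Frobenius partitions, the abacus and
the Jacobi triple product formula are not needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\Hilb^m(X)$ be the Hilbert scheme of $m$ points on a complex
quasi-projective variety $X$, and let $\chi$ denote the topological
Euler characteristic. We write
\begin{align*}
(q)_a=\prod_{i=1}^{a}(1-q^i), \qquad
(q)_\infty=\prod_{i\ge 1}(1-q^i), \qquad
\eta(q)=q^{\frac{1}{24}}(q)_\infty .
\end{align*}
For a smooth surface $X$, G\"ottsche's formula~\cite{Got}
(see~\cite{dC} for non-compact $X$) states that
\begin{align}\label{Got}
\sum_{m\ge 0}\chi(\Hilb^m(X))q^m=(q)_\infty^{-\chi(X)}.
\end{align}
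Motivated by S-duality, Toda~\cite{Tod} extended this formula to
surfaces with $A_n$-type singularities. His proof rests on a flop
formula for Donaldson--Thomas type invariants of 3-folds.

Other proofs are known. Gyenge, N\'emethi and
Szendr\H{o}i~\cite[Section~2]{GNS2} specialize the generating series
of the orbifold $[\CC^2/\ZZ_{n+1}]$, using the abacus and core
partitions. Nakajima~\cite{Nak} treats all ADE singularities by means
of quantum affine algebras. Both results are generalized
in~\cite{BGS}.

The shortest earlier proof that we know is the computation of
Dijkgraaf and Su{\l}kowski~\cite{DS}. It predates~\cite{Tod}, and its
meaning for Hilbert schemes was pointed out in~\cite{GNS1}. There a
torus fixed point is drawn as a diagram in the lattice of invariant
monomials, and the diagram is cut along its diagonal. This gives a
two-rowed array, a generalized Frobenius partition in the sense of
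Andrews~\cite{And}. Following Andrews, one counts these arrays by the
constant term of a two-sided infinite product, factors the product at
roots of unity, and applies the Jacobi triple product formula to each
factor. Toda's proof ends with the same constant term computation.
The purpose of this paper is to show that ordinary partitions and
ordinary power series suffice.

\subsection{Main result}
A point of a surface is an $A_n$-\textit{type singularity} if its
analytic germ is that of the origin in
\begin{align*}
A_n=\{(x,y,z)\in\CC^3 : xy=z^{n+1}\}.
\end{align*}
Put $\xi=e^{2\pi\sqrt{-1}/(n+2)}$. For $k=(k_1,\dots,k_n)\in\ZZ^n$ put
$k_0=-(k_1+\dots+k_n)$ and
\begin{align*}
Q(k)=\sum_{1\le i\le j\le n}k_ik_j=\frac12\sum_{j=0}^n k_j^2,
\qquad w(k)=\sum_{j=1}^n jk_j .
\end{align*}
We define
\begin{align*}
\Theta_n(q)=\sum_{k\in\ZZ^n}q^{Q(k)}\xi^{w(k)}.
\end{align*}

\begin{thm}[{\cite[Theorem~1.1]{Tod}}]\label{thm:main}
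Suppose that the singular points of a quasi-projective surface $S$ are
$p_1,\dots,p_l$, of types $A_{n_1},\dots,A_{n_l}$, and let
$\widetilde S\to S$ be the minimal resolution. Then
\begin{align}\label{main}
\sum_{m\ge 0}\chi(\Hilb^m(S))q^{m-\frac{\chi(\widetilde S)}{24}}
=\eta(q)^{-\chi(\widetilde S)}\prod_{i=1}^{l}\Theta_{n_i}(q).
\end{align}
\end{thm}

We also recover the consequence predicted by S-duality.

\begin{cor}[{\cite[Corollary~1.2]{Tod}}]\label{cor:modular}
The series (\ref{main}) is the $q$-expansion of a meromorphic modular
form of weight $-\chi(S)/2$, with multiplier, on a congruence subgroup
of $\mathrm{SL}_2(\ZZ)$.
\end{cor}

\subsection{Outline of the proof}
Let $\Hilb^m_p(X)\subset\Hilb^m(X)$ be the closed subset of subschemes
supported at $p$. In Section~\ref{sec:local} we prove
\begin{align}\label{local}
\sum_{m\ge 0}\chi(\Hilb^m_0(A_n))q^m
=\frac{\Theta_n(q)}{(q)_\infty^{\,n+1}} .
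\end{align}
In Section~\ref{sec:proof} we deduce Theorem~\ref{thm:main} by the
stratification used in~\cite{Tod} and~\cite{GNS1}.
Section~\ref{sec:app} contains an example.

The idea is to give up the symmetry between $x$ and $y$. We eliminate
$y=z^{n+1}/x$ and consider only the monomial ideals which contain
$y^d$. This loses no ideal of colength at most $d$. The exponents of
$x$ which describe such an ideal, shifted by $d$, form an ordinary
partition (Lemma~\ref{lem:part}). Its generating function is a
one-sided product, which is expanded by a first order recursion with
initial value $1$. For a two-sided product the same recursion leaves
the constant term unknown, and finding that term is the substance of
the triple product formula. Here that step does not arise. In its
place there is only the coefficientwise limit $(q)_a\to(q)_\infty$. We
also obtain an exact formula for each $d$
(Proposition~\ref{prop:finite}), which refines (\ref{local}).

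We have not found Lemma~\ref{lem:part} or this refinement in the
literature. The other ingredients are known. The factorization of
$1+u+\dots+u^{n+1}$ at roots of unity is the one used
in~\cite{And}, \cite{DS} and~\cite{Tod}. Related expansions of
one-sided products occur in the theory of symmetric functions
(cf.~\cite{AM}, \cite[Section~2.3]{Gri}). Centering a summation index
at $d$ and letting $d\to\infty$ is a device of Gauss and Cauchy
(cf.~\cite[Section~10.4]{AAR}).

We use the following standard properties of $\chi$ for complex
quasi-projective varieties (see~\cite[Section~4.1]{Dim}
and~\cite{BB}).
\begin{itemize}
\item It is additive over finite decompositions into locally closed
subsets. If all fibers of a morphism $X\to Y$ have Euler
characteristic $c$, then $\chi(X)=c\,\chi(Y)$.
\item If an algebraic torus $T$ acts on $X$, then $\chi(X)=\chi(X^T)$.
\end{itemize}
The only other result quoted in the proof of Theorem~\ref{thm:main} is
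(\ref{Got}), and Remark~\ref{rmk:Got} derives it from the case $n=0$
of (\ref{local}).

\section{Euler characteristics of Hilbert schemes of points on $A_n$}
\label{sec:local}

\subsection{Monomial ideals}
Fix $n\ge 0$ and put $N=n+1$. The ring $R=\CC[x,y,z]/(xy-z^N)$ has the
basis $x^ay^bz^c$ with $a,b\ge 0$ and $0\le c<N$. The substitution
$y=z^N/x$ turns these elements into distinct Laurent monomials
$x^{a-b}z^{Nb+c}$. Therefore
\begin{align}\label{R}
R=\bigoplus_{r\ge 0}x^{-\lfloor r/N\rfloor}z^r\,\CC[x]
\ \subset\ \CC[x^{\pm1},z],
\end{align}
and $y^dR$ is the sum of the terms with $r\ge Nd$. An ideal of $R$ is
\textit{monomial} if it is spanned by monomials. For $d\ge 1$, let
$M_d$ be the set of monomial ideals of finite colength which contain
$y^d$.

\begin{lem}\label{lem:part}
There is a bijection $I\mapsto\lambda$ from $M_d$ to the set of
partitions with exactly $Nd$ positive parts, none occurring more than
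$N$ times. If $|\lambda|$ denotes the sum of the parts, then
\begin{align*}
\dim R/I=|\lambda|-N\binom{d+1}{2}.
\end{align*}
\end{lem}

\begin{proof}
Put $\delta_r=d-\lfloor r/N\rfloor$. By (\ref{R}), the
$\CC[x]$-submodules of $R$ which are spanned by monomials, have finite
codimension and contain $y^dR$ are exactly
\begin{align*}
I=\bigoplus_{r\ge 0}x^{\lambda_r-d}z^r\,\CC[x],
\end{align*}
where $\lambda_r\ge\delta_r$ are integers, with equality for
$r\ge Nd$. Such an $I$ is stable under $z$ if and only if
$\lambda_r\ge\lambda_{r+1}$ for all $r$. It is stable under $y=z^N/x$
if and only if $\lambda_r-1\ge\lambda_{r+N}$ for all $r$. Thus $I$ is
an ideal if and only if the sequence
\begin{align*}
(\lambda_r)_{r\ge 0}=(\lambda_0,\dots,\lambda_{Nd-1},
\underbrace{0,\dots,0}_{N},\underbrace{-1,\dots,-1}_{N},\dots)
\end{align*}
is weakly decreasing and takes no value more than $N$ times. This says
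exactly that $\lambda=(\lambda_0,\dots,\lambda_{Nd-1})$ is a partition
of the stated kind. For every such partition, the inequalities
$\lambda_r\ge\delta_r$ follow from $\lambda_r\ge\lambda_{r+N}+1$ by
descending induction on $r$. Finally
\begin{equation*}
\dim R/I=\sum_{r=0}^{Nd-1}(\lambda_r-\delta_r)
=|\lambda|-N(1+2+\dots+d). \qedhere
\end{equation*}
\end{proof}

\subsection{Application of Euler's series}
Write $E(t)=\prod_{i\ge 1}(1+q^it)=\sum_{a\ge 0}e_at^a$. From
$E(t)=(1+qt)E(qt)$ we get $(1-q^a)e_a=q^ae_{a-1}$. Since $e_0=1$, this
gives Euler's identity
\begin{align}\label{Euler}
E(t)=\sum_{a\ge 0}\frac{q^{\binom{a+1}{2}}}{(q)_a}\,t^a .
\end{align}

\begin{prop}\label{prop:finite}
For every $d\ge 1$ we have
\begin{align}\label{finite}
\sum_{I\in M_d}q^{\dim R/I}
=\sum_{k}\frac{q^{Q(k)}\xi^{w(k)}}
{(q)_{d+k_0}(q)_{d+k_1}\cdots(q)_{d+k_n}},
\end{align}
where $k$ runs over the elements of $\ZZ^n$ with
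$k_0,\dots,k_n\ge -d$.
\end{prop}

\begin{proof}
Put $c_j=-\xi^{j+1}$ for $0\le j\le n$. As $\xi$ is a primitive
$(N+1)$-st root of unity, we have
\begin{align*}
1+u+\dots+u^N=\prod_{j=0}^{n}(1+c_ju),
\end{align*}
and in particular $c_0\cdots c_n=1$. By Lemma~\ref{lem:part}, the left
hand side of (\ref{finite}), multiplied by $q^{N\binom{d+1}{2}}$, is
the coefficient of $t^{Nd}$ in
\begin{align*}
\prod_{i\ge 1}\bigl(1+q^it+\dots+(q^it)^N\bigr)
=\prod_{j=0}^{n}E(c_jt).
\end{align*}
To extract this coefficient, take the term $a=d+k_j$ of (\ref{Euler})
from the $j$-th factor, where $k_j\ge -d$ and $k_0+\dots+k_n=0$. The
last relation gives
\begin{align*}
\prod_{j=0}^{n}c_j^{\,d+k_j}=\xi^{w(k)}, \qquad
\sum_{j=0}^{n}\binom{d+k_j+1}{2}=N\binom{d+1}{2}+Q(k),
\end{align*}
and (\ref{finite}) follows.
\end{proof}

\subsection{Proof of the formula (\ref{local})}
\begin{proof}
The torus $(\CC^*)^2$ acts on (\ref{R}) by scaling $x$ and $z$.
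Distinct monomials have distinct characters, so the invariant ideals
are the monomial ideals. A monomial ideal of colength $m$ contains
$y^m$, since otherwise it would omit the $m+1$ monomials
$1,y,\dots,y^m$. In the same way it contains $x^m$ and $z^m$. Hence
these ideals are finite in number, lie in $\Hilb^m_0(A_n)$, and belong
to $M_d$ for all $d\ge m$. Therefore $\chi(\Hilb^m_0(A_n))$ is the
coefficient of $q^m$ in (\ref{finite}) for all $d\ge m$.

Only the finitely many $k$ with $Q(k)\le m$ contribute to this
coefficient. If $d$ is large, all of them satisfy $d+k_j\ge m$ for
every $j$, so that $(q)_{d+k_j}\equiv(q)_\infty$ modulo $q^{m+1}$.
Thus the coefficient equals that of $q^m$ in
$\Theta_n(q)/(q)_\infty^{\,n+1}$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\subsection{Proof of Theorem~\ref{thm:main}}
\begin{proof}
Let $U=S\setminus\{p_1,\dots,p_l\}$. Taking the union of subschemes
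with disjoint supports defines a bijective morphism
\begin{align*}
\coprod_{m_0+\dots+m_l=m}
\Hilb^{m_0}(U)\times\prod_{i=1}^{l}\Hilb^{m_i}_{p_i}(S)
\longrightarrow \Hilb^m(S).
\end{align*}
The space $\Hilb^m_p(S)$ is the variety of ideals of colength $m$ in
the finite dimensional algebra $\mathcal{O}_{S,p}/\mathfrak{m}_p^m$,
so it depends only on the analytic germ $(S,p)$. Hence (\ref{Got}) and
(\ref{local}) give
\begin{align*}
\sum_{m\ge 0}\chi(\Hilb^m(S))q^m
=(q)_\infty^{-\chi(U)}
\prod_{i=1}^{l}\frac{\Theta_{n_i}(q)}{(q)_\infty^{\,n_i+1}} .
\end{align*}
The fiber of $\widetilde S\to S$ over $p_i$ is a chain of $n_i$
projective lines, so $\chi(\widetilde S)=\chi(U)+\sum_i(n_i+1)$.
Multiplying by $q^{-\chi(\widetilde S)/24}$ yields (\ref{main}).
\end{proof}

\begin{rmk}\label{rmk:Got}
For completeness we recall the standard argument (cf.~\cite{dC}) which
derives (\ref{Got}) from the case $n=0$ of (\ref{local}). Since
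$A_0\cong\CC^2$ and $\Theta_0=1$, the punctual series at a smooth
point is $P=1/(q)_\infty$. Let $X$ be a smooth surface and
$e=\chi(X)$. Consider the subschemes supported at exactly $s$ points,
together with an ordering of these points. They map to the space of
$s$-tuples of distinct points of $X$, whose Euler characteristic is
$e(e-1)\cdots(e-s+1)$, and every fiber has generating series
$(P-1)^s$. Forgetting the ordering divides $\chi$ by $s!$. So the left
hand side of (\ref{Got}) is $\sum_{s\ge 0}\binom{e}{s}(P-1)^s=P^e$.
\end{rmk}

\subsection{Modularity of $\Theta_n(q)$}
As in~\cite{Tod}, we average over the Galois group. Ramanujan's sum
then gives an explicit form of Toda's decomposition of $\Theta_n(q)$
into theta series. Let $\varphi$ and $\mu$ be the Euler and M\"obius
functions, and put $\Lambda_b=\{k\in\ZZ^n : b\mid w(k)\}$.

\begin{prop}\label{prop:theta}
We have
\begin{align*}
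\Theta_n(q)=\frac{1}{\varphi(n+2)}\sum_{b\mid n+2}
b\,\mu\Bigl(\frac{n+2}{b}\Bigr)\sum_{k\in\Lambda_b}q^{Q(k)} .
\end{align*}
\end{prop}

\begin{proof}
By (\ref{local}) the coefficients of $\Theta_n(q)$ are integers. So
they are unchanged by averaging over $G=\mathrm{Gal}(\QQ(\xi)/\QQ)$, a
group of order $\varphi(n+2)$. Now take $a=w(k)$ in the formula
\cite[Theorem~271]{HW}
\begin{equation*}
\sum_{g\in G}g(\xi^a)
=\sum_{b\mid n+2,\ b\mid a}b\,\mu\Bigl(\frac{n+2}{b}\Bigr). \qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:modular}]
Each $\Lambda_b$ is a lattice of rank $n$ on which $Q$ is positive
definite and takes integer values. The theta series of such a lattice
is a modular form of weight $n/2$ on a congruence
subgroup~\cite[Section~2]{Shi}. By Proposition~\ref{prop:theta}, so is
$\Theta_n(q)$. Since $\eta$ has weight $1/2$, the right hand side of
(\ref{main}) has weight
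$\frac12\bigl(\sum_i n_i-\chi(\widetilde S)\bigr)=-\chi(S)/2$.
\end{proof}

\section{Appendix: An example on $A_1$}\label{sec:app}

\begin{exam}
Let $n=1$ and $d=2$. By Lemma~\ref{lem:part}, the ideals of colength
$m$ in $M_2$ correspond to the partitions of $m+6$ into four parts,
none occurring more than twice:
\begin{align*}
\begin{array}{c|l}
m & \lambda\\ \hline
0 & 2211\\
1 & 3211\\
2 & 4211,\ 3311,\ 3221\\
3 & 5211,\ 4311,\ 4221,\ 3321\\
4 & 6211,\ 5311,\ 5221,\ 4411,\ 4321,\ 3322
\end{array}
\end{align*}
The three partitions for $m=2$ correspond to the ideals $(x^2,y,z)$,
$(x,y,z^2)$ and $(x,y^2,z)$, in this order. The right hand side of
(\ref{finite}) is
\begin{align*}
\frac{1}{(q)_2^{\,2}}-\frac{q}{(q)_1(q)_3}-\frac{q^4}{(q)_4}
=1+q+3q^2+4q^3+6q^4+\cdots,
\end{align*}
in agreement with the table. Up to degree $d=2$ it coincides with
\begin{align*}
\frac{\Theta_1(q)}{(q)_\infty^{\,2}}=1+q+3q^2+5q^3+9q^4+\cdots .
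\end{align*}
\end{exam}

\end{document}
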